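\documentclass[12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\tH}{{\widetilde H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\numberwithin{equation}{section}

\begin{document}

\title[Two derivatives of the electron density suffice]
{Two derivatives of the electron density suffice for the ground state energy}
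\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that semilocal functionals of the electron density and its first two
derivatives give the ground state energies of molecules of arbitrary size to any
prescribed accuracy per atom, and that one derivative is not enough. With more
derivatives the functional can in addition be made accurate on the exact ground
state densities.
\end{abstract}

\maketitle

\section{Introduction and Statement of the Results.}

Let $L$ nuclei with charges $Z_1,\dots,Z_L$ be clamped at
$R_1,\dots,R_L\in\R^3$, and put $Z=\sum_lZ_l$. The Hamiltonian of $n$ electrons is
\begin{equation}\label{H}
\begin{gathered}
 H_n=\sum_{j=1}^n\big(-\Delta_j+V(x_j)\big)+\sum_{1\le i<j\le n}\frac1{|x_i-x_j|},\\
 V(x)=-\sum_{l=1}^L\frac{Z_l}{|x-R_l|}+v(x),
\end{gathered}
\end{equation}
on $\bigwedge^nL^2(\R^3;\mathbb C^2)$. Here $v$ is an optional real external
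potential.

A \emph{state} $\Gamma$ is a density matrix on the fermionic Fock space which
commutes with the particle number and has finite mean particle number. We write
$\rho_\Gamma$ for its electron density, $T(\Gamma)$ for its kinetic energy and
$W(\Gamma)$ for its electronic repulsion. The ground state energy with $N$
electrons is
\begin{equation}\label{E}
 E=\inf\Big\{T(\Gamma)+W(\Gamma)+\int V\rho_\Gamma\ \Big|\ \int\rho_\Gamma=N\Big\},
\end{equation}
and a minimizer is a \emph{ground state}. This is the ensemble convention of
Perdew, Parr, Levy and Balduz~\cite{PPLB}. The number $E$ is the value at $N$ of
the convex hull of $n\mapsto\inf\operatorname{spec}H_n$. For integer $N$ it equals
$\inf\operatorname{spec}H_N$ when this sequence is convex. (It is not always
convex; see Di Marino, Lewin and Nenna~\cite{DLN}.)

By a \emph{density} we mean a function $\rho\ge0$ with $\sqrt\rho\in H^1$. Define
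\begin{gather*}
 F(\rho)=\inf_{\rho_\Gamma=\rho}\big(T(\Gamma)+W(\Gamma)\big),\qquad
 T_s(\rho)=\inf_{\rho_\Gamma=\rho}T(\Gamma),\\
 D(\rho)=\frac12\iint\frac{\rho(x)\rho(y)}{|x-y|}\,dx\,dy,\qquad
 E_{\rm xc}=F-T_s-D .
\end{gather*}
Then $E$ is the infimum of $F(\rho)+\int V\rho$ over densities of mass $N$, see
Lieb~\cite{Li83}. This reduction to three dimensions is exact, but $F$ still
contains the many-body problem. In practice Density Functional Theory replaces
$F-D$, or $E_{\rm xc}$, by the integral of a function of $\rho(x)$ and a few of
its derivatives. Hundreds of approximations have been proposed; see the review of
Tran, Lehtola, Pittalis and Marques~\cite{TLPM}.

Rigorous justifications of such functionals concern limits in which the density
varies slowly on the scale of the distance between electrons. Lieb and
Simon~\cite{LiSi} treated large nuclear charges. Lewin, Lieb and
Seiringer~\cite{LLS} proved the local density approximation for $F$, with errors
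that are small when $\rho$ is almost constant on large regions. Ordinary molecules
belong to neither regime. For stretched bonds, semilocal functionals are commonly
expected to fail because of their very form; see Cohen, Mori-S\'anchez and
Yang~\cite{CMY} and Perdew, Ruzsinszky, Sun and Burke~\cite{PRSB}.

Fournais, M. and T. Hoffmann-Ostenhof and \O stergaard S\o rensen~\cite{FHHS1}
pointed out how little was known about the relation between these approximations
and the Schr\"odinger equation. They proved that the exact density is smooth away
from the nuclei, and later~\cite{FHHS2} that it is real analytic there (see also
Jecko~\cite{Je} and Fournais and \O stergaard S\o rensen~\cite{FS}). Hence its
derivatives at one point determine it everywhere, as Mezey~\cite{Me} had argued.
The constants in these results depend on the number of electrons.

Here we ask whether \emph{one} semilocal functional can be accurate for all
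molecules, whatever their size and geometry, and how many derivatives it needs.
We use the notation $j^k\sigma=(\sigma,\nabla\sigma,\dots,\nabla^k\sigma)$ and
\begin{gather*}
 \kappa[u]=u^2+|u|^{10/3}+|\nabla u|^2,\qquad\kappa_\sigma=\kappa[\sqrt\sigma],\\
 K(\sigma)=\int\kappa_\sigma,\qquad T_W(\sigma)=\int|\nabla\sqrt\sigma|^2 .
\end{gather*}
Where $\sigma>0$, $\kappa_\sigma$ is a function $\kappa$ of $j^1\sigma$.

\begin{defn}
A \emph{semilocal functional of order $k$} is a map
\[
 \cS(\sigma)=\int_{\{\sigma>0\}}f\big(j^k\sigma(x)\big)\,dx\in(-\infty,\infty],
\]
where $f$ is a real valued, continuous, $O(3)$-invariant function on the $k$-jets
with $\sigma>0$, and $f\ge-C\kappa$ for some $C$. Its domain $\cD_k$ consists of
the densities which are in $W^{k,\infty}_{\rm loc}$ outside a finite set. We put
\begin{align*}
 F_\cS&=D+\cS&&\text{(orbital-free scheme), or}\\
 F_\cS&=T_s+D+\cS&&\text{(Kohn--Sham scheme),}
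\end{align*}
and $E_\cS=\inf\{F_\cS(\sigma)+\int V\sigma\mid\sigma\in\cD_k,\ \int\sigma=N\}$.
\end{defn}

\begin{defn}
Let $M\ge1$. A system $(V,N)$ with $L\ge1$, $N>0$ is \emph{$M$-admissible} if, for
all $l\ne m$ and $x\in\R^3$,
\[
 1\le Z_l\le M,\quad|R_l-R_m|\ge\frac1M,\quad|N-Z|\le M,\quad
 \|v\|_{L^2(B(x,1))}\le M .
\]
\end{defn}

There is no bound on $L$ or on the bond lengths, and no assumption of a spectral
gap. Our first result is the following.

\begin{thm}\label{thm:two}
Let $M\ge1$ and $\eps>0$. In each of the two schemes there is a semilocal
functional $\cS$ of order two such that $F_\cS\ge F$ on $\cD_2$ and
\[
 E\le E_\cS\le E+\eps L\qquad\text{for every $M$-admissible system.}
\]
\end{thm}

The order two is optimal. The functionals of order one are the generalized
gradient approximations, and all of them fail for the hydrogen molecule in an
external potential.

\begin{thm}\label{thm:one}
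There is a universal $\eps_0>0$ with the following property. For every semilocal
functional $\cS$ of order one, in either scheme, there is a $1$-admissible system
with $N=L=2$ for which $|E_\cS-E|\ge\eps_0$.
\end{thm}

The functional of Theorem~\ref{thm:two} reaches the right energy on specially
prepared densities, and it need not be accurate on the exact one. At the cost of
more derivatives one can have both properties. This is where the regularity of the
exact density enters.

\begin{thm}\label{thm:k}
Let $M\ge1$ and $\eps>0$. In each of the two schemes there are $k$ and a semilocal
functional $\cS$ of order $k$ such that $F_\cS\ge F$ on $\cD_k$ and
\[
 F(\rho)\le F_\cS(\rho)\le F(\rho)+\eps L
\]
whenever $\rho$ is the density of a ground state of an $M$-admissible system with
$v=0$.
\end{thm}

\begin{remark}
In the Kohn--Sham scheme this says that
$0\le\cS(\rho)-E_{\rm xc}(\rho)\le\eps L$. In both schemes it implies
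$E\le E_\cS\le E+\eps L$, and the exact density minimizes the approximate energy
up to $\eps L$. Ground states exist for $v=0$ and $N\le Z$, by the HVZ theorem,
Zhislin's theorem and the finiteness of the number of bound
electrons~\cite[Chapter~12]{LiSe}. Since $F_\cS\ge F$, every almost minimizer in
Theorem~\ref{thm:two} or~\ref{thm:k} is the density of a many-electron state of
almost minimal energy.
\end{remark}

\begin{remark}
These are existence theorems. The integrand $f$ depends only on $M$ and $\eps$,
and it can be taken smooth (approximate it from above within $\eps\sigma$ and
average over $O(3)$). But it is obtained by compactness and is not meant for
computation. We do not know whether the Hessian in Theorem~\ref{thm:two} can be
replaced by the Laplacian, nor whether $k$ in Theorem~\ref{thm:k} can be taken
independent of $\eps$.
\end{remark}

In Section~\ref{sec:loc} we show that $F-D$ and $E_{\rm xc}$ are close to
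functionals of finite range. In Section~\ref{sec:reg} we prove the analyticity of
the ground state density with constants independent of $N$ and $L$. The step from
finite range to a single point is then made by unique continuation. The integrand
contains a penalty, and wherever the penalty is small, the jet of a trial density
at a point determines that density approximately on a large ball.

\section{Locality of the exact functional.}\label{sec:loc}

For a state $\Gamma$ let $\gamma$, $\tau$ and $\rho_2$ be its one-electron density
matrix, kinetic energy density and two-electron density. Put $w(x)=1/|x|$ and
$\rho^x=\rho(x+\cdot)$. We shall use the following known facts; they are collected
in~\cite[Section~3]{LLS}, and (iv) is Theorem~3 there.

\begin{prop}\label{prop:known}
For every state $\Gamma$ and every density $\rho$:
\begin{enumerate}
\item[(i)] $\tau\ge|\nabla\sqrt{\rho_\Gamma}|^2$ and
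$T(\Gamma)\ge c\int\rho_\Gamma^{5/3}$ (Hoffmann-Ostenhof and Lieb--Thirring
inequalities).
\item[(ii)] $W(\Gamma)\ge D(\rho_\Gamma)-C\int\rho_\Gamma^{4/3}$ (Lieb--Oxford
inequality).
\item[(iii)] Every trace class $0\le\gamma\le1$ belongs to a quasi-free state, and
quasi-free states satisfy $W\le D$.
\item[(iv)] $T_s(\rho)\le CK(\rho)$.
\end{enumerate}
In particular $cK(\rho)-C\int\rho\le F(\rho)-D(\rho)\le CK(\rho)$.
\end{prop}

We also use localization in Fock space, see Lewin~\cite{Le}. For a contraction
$\zeta$ between one-particle spaces there is a state $\Gamma_\zeta$ whose
$k$-particle density matrices are
$\zeta^{\otimes k}\Gamma^{(k)}(\zeta^*)^{\otimes k}$. It is quasi-free if $\Gamma$
is.

\begin{lemma}\label{lem:glue}
Let $\zeta_j$ be real functions with $\sum_j\zeta_j^2=1$. Let $\Gamma_j$ be states
with summable mean particle numbers, and put $\Gamma_j'=(\Gamma_j)_{\zeta_j}$.
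Then there is a state $\Gamma$ with $\gamma=\sum_j\gamma_j'$ and
\[
 W(\Gamma)\le\sum_jW(\Gamma_j')
 +\sum_{i<j}\iint\frac{\rho_{\Gamma_i'}(x)\rho_{\Gamma_j'}(y)}{|x-y|}\,dx\,dy .
\]
\end{lemma}

\begin{proof}
Form the product of the $\Gamma_j$ over a direct sum of copies of the one-particle
space, and localize it with the contraction $(u_j)\mapsto\sum_j\zeta_ju_j$. Each
$\Gamma_j$ commutes with its own particle number. Hence $\gamma$ is as claimed,
and $W(\Gamma)$ equals the right side minus the exchange terms
\[
 \sum_{i<j}\int\frac{dk}{2\pi^2k^2}\,
 \Tr\big(e^{ikx}\gamma_i'e^{-ikx}\gamma_j'\big)\ge0 .\qedhere
\]
\end{proof}

Put $P=F-T_W-D$ and $P_s=T_s-T_W$, so that $E_{\rm xc}=P-P_s$. Since $T_W$ is
semilocal, the functional which has to be approximated is $\Phi=P$ in the
orbital-free scheme and $\Phi=E_{\rm xc}$ in the Kohn--Sham scheme.

\begin{prop}\label{prop:loc}
Let $\Phi\in\{P,E_{\rm xc}\}$ and $\eps>0$. There are a ball $B=B(0,R)$, constants
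$C_0,\delta_0>0$, and an $O(3)$-invariant function $\varphi$ of densities on $B$,
continuous with respect to $\sqrt\rho\in H^1(B)$, such that
\begin{equation}\label{growth}
 |\varphi(\rho)|\le C_0\int_B\kappa_\rho,\qquad
 \varphi(\rho)=0\ \text{ if }\int_B\rho\le\delta_0,
\end{equation}
and, for all densities $\rho$ on $\R^3$,
\begin{equation}\label{loc}
 \Big|\Phi(\rho)-\int\varphi(\rho^x)\,dx\Big|\le\eps K(\rho).
\end{equation}
\end{prop}

\begin{remark}
This is a form of Kohn's principle of nearsightedness~\cite{Ko}. The lower bound
on $\Phi$ uses a sliding partition of unity, as in Conlon, Lieb and
Yau~\cite{CLY} and Graf and Schenker~\cite{GS}. The closest earlier estimates are
the decoupling inequalities of~\cite{LLS}.
\end{remark}

\begin{proof}
We treat $P$. Dropping $W$ and $D$ gives the result for $P_s$, and subtraction
gives it for $E_{\rm xc}$. For $\zeta\in C_c^\infty(B)$, $0\le\zeta\le1$, let
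\begin{align*}
 F_\zeta(\rho)&=\inf\big\{T(\Gamma_\zeta)+W(\Gamma_\zeta)\ \big|\
 \rho_\Gamma=\rho\,1_{\{\zeta\ne0\}}\big\},\\
 P_\zeta(\rho)&=F_\zeta(\rho)-T_W(\zeta^2\rho)-D(\zeta^2\rho).
\end{align*}
Any state whose density is $\rho$ on $\{\zeta\neq0\}$ may be used as a trial
state, after localization to this set.

\step{Properties of $P_\zeta$.} Let $\zeta'\in C_c^\infty(B)$, $0\le\zeta'\le1$,
equal $1$ on $\supp\zeta$. Quasi-free trial states with density $\zeta'^2\rho$ and
Proposition~\ref{prop:known} give $|P_\zeta(\rho)|\le C\int_B\kappa_\rho$. If
$\int_B\rho\le1$, a mixture of the vacuum and a one-electron state gives
$F_\zeta(\rho)=T_W(\zeta^2\rho)$. The Hardy--Littlewood--Sobolev inequality then
yields
\begin{equation}\label{small}
 |P_\zeta(\rho)|\le C\Big(\int_B\rho\Big)^{2/3}\int_B\kappa_\rho .
\end{equation}

The function $F_\zeta$ is convex. Moreover $F_\zeta(\rho)-T_W(\zeta^2\rho)$ is
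increasing in $\rho$. Indeed, write the orbitals of a state with density $\varrho$
as $\sqrt\varrho\,a_i$, where $\sum_i|a_i|^2=1$. Then
$T-T_W=\int\varrho\sum_i|\nabla a_i|^2$, and both this and $W$ decrease under
localization by a function with values in $[0,1]$. Now let
$u=\sqrt\sigma-\sqrt\rho$ and $0<s<1/2$. Then
\[
 \sigma\le\rho':=(1-2s)\rho+s\cdot3\rho+s\cdot2u^2/s^2,
\]
and therefore
\[
 F_\zeta(\sigma)\le F_\zeta(\rho)+sF_\zeta(3\rho)+sF_\zeta(2u^2/s^2)
 +T_W(\zeta^2\sigma)-T_W(\zeta^2\rho').
\]
Let $\sqrt\sigma$ and $\sqrt\rho$ converge in $H^1(B)$ to the same limit. As $T_W$
is lower semicontinuous, $\limsup(F_\zeta(\sigma)-F_\zeta(\rho))\le Cs$. Since $s$
is arbitrary and the roles of $\sigma,\rho$ can be exchanged, $P_\zeta$ is
continuous.

\step{Definition of $\varphi$.} Given $\eta>0$, choose $0\le\chi\in C_c^\infty$
with $\sum_{j\in\mathbb Z^3}\chi(\cdot-j)^2=1$ and $\int\chi^4\ge1-\eta$. Let
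$\varphi(\rho)$ be the average of $\ell^{-3}P_{\chi(\cdot/\ell)}(\rho\circ O)$
over $O\in O(3)$ and $\ell\in\{2^{J+1},\dots,2^{2J}\}$, with $B$ containing all the
supports. Then $\int\varphi(\rho^x)\,dx$ is the average of
$\sum_jP_{\zeta_j}(\rho\circ O)$, where $\zeta_j=\chi((\cdot-y)/\ell-j)$, over $O$,
$\ell$ and $y\in[0,\ell]^3$. Since $P$ and $K$ are invariant, we may take $O=1$
below. Lemma~\ref{lem:glue} and the IMS formula give
\[
 P(\rho)\le\sum_jP_{\zeta_j}(\rho)+C_\eta\,\ell^{-2}\int\rho .
\]

\step{The reverse inequality.} Let $\rho_\Gamma=\rho$, with $\Gamma$ almost optimal
for $F(\rho)$, and put
\[
 I(u)=\frac12\iint\big(\rho_2(x,y)-\rho(x)\rho(y)\big)u(x-y)\,dx\,dy .
\]
Then $|I(w)|\le CK(\rho)$. Use $\Gamma$ as a trial state for every $F_{\zeta_j}$.
The IMS errors of $T$ and $T_W$ cancel, so the average of
$\sum_jP_{\zeta_j}(\rho)$ is at most $T(\Gamma)-T_W(\rho)+I(\bar hw)$. Here
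$\bar h$ is the average of $h(\cdot/\ell)$, and
$h(x)=\int\chi^2(x+y)\chi^2(y)\,dy$.

The function $h$ is even and $\hat h\ge0$ is a Schwartz function. Thus
$\widehat{hw}(k)=4\pi m(k)/k^2$, where $m(k)=O(k^2)$ at $0$ and
$m(k)=h(0)+O(k^{-2})$ at infinity. For $J$ large, the average of $m(\ell k)$ is
therefore at most $h(0)+\eta/(1+k^2)$. With $Y(x)=e^{-|x|}/|x|$ this means that
\[
 u=h(0)w+\eta(w-Y)-\bar hw
\]
is positive definite. It is continuous with $u(0)=\eta$, so
$I(u)\ge-\frac\eta2\int\rho$.

Next, $Y=4\pi\int_0^\infty e^{-t}p_{t/2}*p_{t/2}\,dt$, where $p_t$ is the heat
kernel. For $a=p_{t/2}(\cdot-z)$, the positivity of $\rho_2$ and of the variance
of $\sum_ia(x_i)$ give
\[
 \iint(\rho_2-\rho\otimes\rho)\,a\otimes a
 \ge-\min\Big\{\Big(\int a\rho\Big)^2,\int a^2\rho\Big\}
 \ge-\frac C{\sqrt t}\Big(\int a\rho\Big)^{5/3}.
\]
Integration over $z$ and $t$ yields $I(Y)\ge-C\int\rho^{5/3}$. Since
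$1-\eta\le h(0)\le1$, we conclude that $I(\bar hw)\le I(w)+C\eta K(\rho)$, with $C$
universal. This proves \eqref{loc} for $\eta$ small and $J$ large.

Finally multiply $\varphi$ by a continuous cut-off in $\int_B\rho$ which is $0$
below $\delta_0$ and $1$ above $2\delta_0$. By \eqref{small} this changes
$\int\varphi(\rho^x)\,dx$ by at most $C\delta_0^{2/3}K(\rho)$.
\end{proof}

\begin{lemma}\label{lem:cont}
Let $\cC$ be a set of densities whose square roots are precompact in $H^1(B)$, and
let $\eta>0$. There is $C_1$ such that, for all $\rho\in\cC$ and all densities
$\sigma$,
\begin{equation}\label{cont}
 |\varphi(\sigma)-\varphi(\rho)|\le\eta\int_B\rho
 +C_1\int_B\kappa[\sqrt\sigma-\sqrt\rho\,].
\end{equation}
\end{lemma}

\begin{proof}
By compactness there is $s\in(0,\delta_0/4)$ such that the left side is at most
$\eta\delta_0/4$ when the last integral is at most $s$. If in addition
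$\int_B\rho\le\delta_0/4$, the left side vanishes. When the last integral exceeds
$s$, use \eqref{growth} and $\kappa[u+u']\le8\kappa[u]+8\kappa[u']$.
\end{proof}

\section{Regularity of the density in large molecules.}\label{sec:reg}

In this section the system is $M$-admissible and constants depend only on $M$. Fix
a radial probability density $g$ with $\sqrt g\in C_c^\infty(B(0,1/4))$, and put
$\nu=\sum_lZ_lg(\cdot-R_l)$. Then $V=-\nu*w+v'$, where
$\sup_x\|v'\|_{L^2(B(x,1))}\le C$. Any function with this bound satisfies
\begin{equation}\label{form}
 \int|v'|u^2\le\xi\int|\nabla u|^2+C_\xi\int u^2\qquad\text{for all }\xi>0 .
\end{equation}
We have
\begin{equation}\label{split}
 F(\rho)+\int V\rho+D(\nu)=P(\rho)+T_W(\rho)+D(\rho-\nu)+\int v'\rho .
\end{equation}
For $\rho=N\nu/Z$ the right side is at most $CL$. Hence, by
Proposition~\ref{prop:known} and \eqref{form},
\begin{equation}\label{apriori}
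 K(\rho)+D(\rho-\nu)\le CL\quad\text{if }\int\rho=N,\ \ F(\rho)+\int V\rho\le E+L.
\end{equation}

The energy \eqref{E} is convex in $N$. So there is $\mu\in\R$ such that
\[
 \tH=H_n-E-\mu(n-N)\ge0\qquad\text{for every }n\ge0 .
\]
For an $n$-electron wave function $\psi$ define the quadratic form
\[
 \cQ_x(\psi)=\int_{B(x,1)}(\rho+\tau)
 +\iint_{B(x,1)^2}\frac{\rho_2(y,y')}{|y-y'|}\,dy\,dy' .
\]

\begin{lemma}\label{lem:cool}
For all $x$ and $n$ we have $\cQ_x\le C(\tH+1)$.
\end{lemma}

\begin{remark}
The proof removes some electrons and puts them back, spread over balls and with
little kinetic energy. By Newton's theorem the distant charges do not notice.
Spherical averaging was used in a similar way for classical Coulomb gases by
Thoma~\cite{Th}.
\end{remark}

\begin{proof}
Take $x=0$ and $\|\psi\|=1$. Put $b(y)=\frac12\langle y\rangle^{-6}$,
$\beta=b(2-b)$, $r_k=2^k$ and $\Omega_k=\{r_k\le\langle y\rangle<2r_k\}$ for
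$k\ge0$. For $y\in\Omega_k$ let $g_y=r_k^{-3}g((\cdot-y)/r_k)$.

Apply the isometry $u\mapsto(\sqrt{1-b}\,u,\sqrt b\,u)$ to every electron, and
measure the positions and spins of the electrons in the second component. Call the
outcome $\mathcal Y$. Given the configuration $(x_1,\dots,x_n)$, the events
$x_i\in\mathcal Y$ are independent with probabilities $b(x_i)$. The conditional
states $\Gamma^{\mathcal Y}$ of the first component have average
$(|\psi\rangle\langle\psi|)_{\sqrt{1-b}}$. Let $N_k$ and $n_k$ be the numbers of
points of the configuration and of $\mathcal Y$ in $\Omega_k$, and put
\[
 \sigma_k=\sum_{y\in\mathcal Y\cap\Omega_k}(2-b(y))g_y,\qquad
 \gamma^{\mathcal Y}=\sum_{k:\,n_k>0}\sqrt{\sigma_k}\,
 \frac{\Pi_k}{\varrho_k}\sqrt{\sigma_k}.
\]
Here $\Pi_k$ is the projection onto the free Fermi sea of density
$\varrho_k=Cr_k^3n_k$. The supports of the $\sigma_k$ have bounded overlap, so
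$\gamma^{\mathcal Y}\le b$ if $C$ is large. The density of $\gamma^{\mathcal Y}$ is
$\sum_k\sigma_k$, and its kinetic energy is
\[
 \sum_k\Big(T_W(\sigma_k)+C\varrho_k^{2/3}\int\sigma_k\Big)
 \le C\sum_kr_k^2n_k^{5/3}.
\]
Apply Lemma~\ref{lem:glue} to $\Gamma^{\mathcal Y}$, with $\zeta_1=\sqrt{1-b}$, and
to the quasi-free state of $b^{-1/2}\gamma^{\mathcal Y}b^{-1/2}$, with
$\zeta_2=\sqrt b$. Average over $\mathcal Y$. The resulting state $\Gamma'$ has
density $(1-\beta)\rho+\int\beta(y)\rho(y)g_y\,dy$, whose mass is $n$. We compare
its energy with that of $\psi$, writing $\mathbb E$ for the expectation over
configurations.

If $n_k$ has conditional mean $m$, then $n_k^{5/3}$ has conditional mean at most
$m+m^{5/3}$, and $m\le r_k^{-6}N_k$. Since $|\Delta b|\le Cb$, we get
\[
 T(\Gamma')\le T(\psi)-\int b\tau
 +C\,\mathbb E\sum_k\big(r_k^{-4}N_k+r_k^{-8}N_k^{5/3}\big).
\]
For $y\in\Omega_k$, only nuclei within distance $r_k$ contribute to
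$\int Vg_y-V(y)$. This difference is therefore at most
$Cr_k^2+|v(y)|+\sum_{|y-R_l|\le1}Z_l/|y-R_l|$. By \eqref{form}, with
$u=\sqrt{b\rho}$,
\[
 \int V\rho_{\Gamma'}\le\int V\rho+\frac12\int b\tau
 +C\,\mathbb E\sum_kr_k^{-4}N_k .
\]
Finally, with $\mu_i=(1-\beta(x_i))\delta_{x_i}+\beta(x_i)g_{x_i}$,
\[
 W(\Gamma')\le\mathbb E\sum_{i<j}\iint\frac{d\mu_i(y)\,d\mu_j(y')}{|y-y'|}
 +C\int b\rho .
\]
By Newton's theorem each double integral is at most $(\mu_i*w)(x_j)\le w(x_i-x_j)$.
It is at most $(1-\beta(x_i)/2)\,w(x_i-x_j)$ if $x_i,x_j\in\Omega_k$ and
$|x_i-x_j|\le cr_k$. There are at least $cN_k^2-N_k$ such pairs.

Young's inequality gives
$r^{-4}N+r^{-8}N^{5/3}\le\xi r^{-7}N^2+C_\xi r^{-1}$ for $r\ge1$, and
$\sum_kr_k^{-1}<\infty$. As $B(0,1)\subset\Omega_0$, the three estimates add up to
\[
 0\le\Tr\tH\Gamma'\le\langle\psi,\tH\psi\rangle-c\,\cQ_0(\psi)+C .\qedhere
\]
\end{proof}

For $\Sigma\subset\R^3$ put $d_\Sigma(x)=\min\{1,\dist(x,\Sigma)\}$. Tensors are
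measured in the Hilbert--Schmidt norm.

\begin{prop}\label{prop:an}
There are a constant $C_*$ and a function $\omega$ with $\omega(0+)=0$, depending
only on $M$, with the following property. If $v=0$, $\rho$ is the density of a
ground state and $\Sigma=\{R_1,\dots,R_L\}$, then
\begin{align}
 |\nabla^m\rho(x)|&\le m!\,\big(C_*/d_\Sigma(x)\big)^{m+1}
 &&(m\ge0,\ x\notin\Sigma),\label{an}\\
 \int_{B(z,r)}\kappa_\rho&\le\omega(r)&&(z\in\Sigma,\ 0<r<1/2).\label{ui}
\end{align}
\end{prop}

\begin{proof}
A ground state is a mixture of normalized $\psi$ with $\tH\psi=0$. Both bounds are
convex in $\rho$, so we consider one such $\psi$. Let $\cH_+$ be the form domain
with the norm $\langle f,(\tH+1)f\rangle^{1/2}$, and let $\cH_-$ be its dual.

We use a local translation, as Hunziker~\cite{Hu} and Jecko~\cite{Je} do. Fix $x_0$
and put $r=d_\Sigma(x_0)/8$. Let $\chi$ be a cut-off at scale $r$, equal to $1$ on
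$B(x_0,r)$ and supported in $B(x_0,2r)$. For $y\in\R^3$, $|y|\le c$, let $U_y$ be
the unitary operator which composes every electron coordinate with
$x\mapsto x+r\chi(x)y$. Write
\[
 \tH(y)=U_y\tH U_y^*=\tH+A(y)+A'(y),
\]
where $A(y)$ is the change of the kinetic energy and of the repulsion between
pairs in $B(x_0,4r)$. Its coefficients are holomorphic for $y\in\mathbb C^3$,
$|y|\le c$. Hardy's inequality gives
\begin{equation}\label{hardy}
 r^{-2}\int_{B(x_0,2r)}\rho_f\le C\cQ_{x_0}(f),
\end{equation}
so $|\langle f,A(y)f\rangle|\le C\cQ_{x_0}(f)$. By Lemma~\ref{lem:cool}, $A(y)$ is
uniformly bounded from $\cH_+$ to $\cH_-$.

The remainder $A'(y)$ is the change in the interaction of the electrons in
$B(x_0,2r)$ with all charges outside $B(x_0,4r)$. Hence
$y\mapsto\langle f,A'(y)f\rangle$ is \emph{harmonic}. It vanishes at $y=0$. For
real $y$ it is at least $-C\|f\|_+^2$, because $\tH(y)\ge0$. By Harnack's
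inequality and the Poisson formula, its holomorphic extension is bounded by
$C\|f\|_+^2$ on a complex ball of fixed radius. By polarization and the Schwarz
lemma, $\|\tH(y)-\tH\|\le1/2$ from $\cH_+$ to $\cH_-$ on a smaller ball. There
$(\tH(y)+1)^{-1}:\cH_-\to\cH_+$ is holomorphic and has norm at most $2$.

We have $\partial_{y_a}U_y=G_a(y)U_y$. The operator $G_a(y)$ is a sum over the
electrons of first order operators $p\cdot\nabla+p_0$, whose coefficients are
bounded, holomorphic in $y$ and supported in $B(x_0,2r)$. By Lemma~\ref{lem:cool}
it is uniformly bounded from $\cH_+$ to $\cH_-$. The function $\psi(y)=U_y\psi$
satisfies
\[
 \psi(y)=(\tH(y)+1)^{-1}\psi(y),\qquad
 \partial_{y_a}\psi(y)=G_a(y)(\tH(y)+1)^{-1}\psi(y).
\]
The second identity is a linear differential equation in $\cH_-$ with bounded
holomorphic coefficients. Solving it along rays extends $\psi(y)$ to a bounded
holomorphic function on a complex ball of fixed radius. By the first identity the
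same holds in $\cH_+$.

For $|a|\le1$ supported in $B(x_0,r)$ and real $y$ we have
\[
 \int a(x)\rho(x+ry)\,dx=\Big\langle\psi(\bar y),\sum_ia(x_i)\psi(y)\Big\rangle .
\]
The right side is holomorphic, and it is bounded by $Cr^2$ because of
\eqref{hardy}. Cauchy's estimates give
$\|\nabla^m\rho\|_{L^1(B(x_0,r))}\le Cr^2m!\,(C/r)^m$ for all $m$. Now \eqref{an}
follows from the Sobolev inequality.

For \eqref{ui}, Lemma~\ref{lem:cool} gives $\cQ_z(\psi)\le C$, and hence
$\|\rho\|_{L^3(B(z,1))}\le C$. So it is enough to estimate $\int_{B(z,r)}\tau$. Let
$a$ be the logarithmic cut-off which is $1$ on $B(z,r)$ and $0$ outside
$B(z,\sqrt r)$; then $\|\nabla a\|_3\to0$ as $r\to0$. Put $f=\sum_ia(x_i)\psi$.
Since $\tH\psi=0$, we have $\langle f,\tH f\rangle=\int|\nabla a|^2\rho$. Thus
\[
 \int_{B(z,r)}\tau\le\cQ_z(f)\le C\Big(\int\big(|\nabla a|^2+a^2\big)\rho
 +2\sqrt r\,\cQ_z(\psi)\Big),
\]
which tends to zero uniformly.
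\end{proof}

\section{The proof of Theorem~\ref{thm:two}}

We shall build almost minimizers out of finitely many pieces, each of which can be
recognized from its $2$-jets near its maximum. The recognition rests on the
following lemma.

\begin{lemma}\label{lem:germ}
Let $u,\tilde u$ be real analytic near $0\in\R^3$, with $j^2u(0)=j^2\tilde u(0)$ and
$\nabla u(0)=0$. Suppose that $\nabla^2u$ is negative definite with distinct
eigenvalues on a closed ball $\mathcal B$ about $0$, and that
$j^2\tilde u(x)\in O(3)\cdot j^2u(\mathcal B)$ for all $x$ near $0$. Then
$\tilde u\circ O=u$ near $0$ for some $O\in O(3)$.
\end{lemma}

\begin{proof}
We may assume $\nabla^2u(0)=\operatorname{diag}(\lambda_1,\lambda_2,\lambda_3)$.
Let $\lambda_a(x)$ and $e_a(x)$ be the analytic eigenvalues and unit eigenvectors
of $\nabla^2u(x)$, with $e_a(0)$ the standard basis. Put $p_a=e_a\cdot\nabla u$.
Then $p$ is a local analytic diffeomorphism at $0$, so $(u,\lambda)=\Theta(p)$ with
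$\Theta$ analytic. Define $\tilde\lambda,\tilde p$ from $\tilde u$ in the same way.

On $\mathcal B$ we have $|\nabla u(y)|\ge c|y|$. So for every small $x$ the
hypothesis gives a diagonal matrix of signs $O$ with
$(\tilde u,\tilde\lambda)(x)=\Theta(O\tilde p(x))$. By analyticity one $O$ works
for all $x$. Replacing $\tilde u$ by $\tilde u\circ O$, we may take $O=1$.

Suppose that $\tilde u\ne u$, and let $h$ be the lowest homogeneous term of
$\tilde u-u$. Its degree $m$ is at least $3$. Then $\tilde p-p=O(|x|^{m-1})$,
whereas $\tilde\lambda_a-\lambda_a=\partial_a^2h+O(|x|^{m-1})$. Hence
$\partial_a^2h=0$ for every $a$, that is, $h=cx_1x_2x_3$. First order perturbation
theory gives
\[
 \tilde p_a-p_a=\partial_ah+\sum_{b\ne a}
 \frac{\lambda_bx_b\,\partial_a\partial_bh}{\lambda_a-\lambda_b}+O(|x|^3).
\]
Since $u=\sum_ap_a^2/(2\lambda_a)+O(|p|^3)$, the cubic term $h$ of $\tilde u-u$ is
the cubic term of $\sum_ax_a(\tilde p_a-p_a)$. This is
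$3h+h\sum_{a\ne b}\lambda_b/(\lambda_a-\lambda_b)=0$, a contradiction.
\end{proof}

Fix $0<\eps<1$, and let $\varphi$ and $B$ be given by Proposition~\ref{prop:loc}.
It suffices to obtain an error $C\eps L$ with $C$ depending only on $M$. We choose
further parameters $\ell$ (large), $\xi$ (small), $a$ (small) and $n$ (large), in
this order. The symbol $o(1)$ denotes a quantity which these successive choices
make as small as we like, uniformly over all admissible systems.

\step{Step 1. Smooth almost minimizers.} Take a state with mean particle number
$N$ and energy at most $E+\eps/2$. By Lemma~\ref{lem:cool} its mass in every unit
ball is bounded. Average it over translations with the weight
$cs^{-3}e^{-\langle y/s\rangle}$. This preserves $T+W$. By \eqref{form},
\eqref{apriori} and the boundedness of $\nu$, it changes $\int V\rho$ by at most
$\eps L/2$ if $s=s(M,\eps)$ is small. We obtain a smooth density $\rho$ of mass $N$
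with
\begin{equation}\label{smooth}
 F(\rho)+\int V\rho\le E+\eps L,\qquad0<\rho\le C_\eps,\qquad
 |\nabla\rho|+|\nabla^2\rho|\le C_\eps\rho .
\end{equation}
Let $\cC$ be the class of functions $0<\varrho\le C_\eps+1$ with
$|\nabla\varrho|+|\nabla^2\varrho|\le C_\eps\varrho$. They satisfy
$\kappa_\varrho\le C\varrho$. Let $C_1$ be given by Lemma~\ref{lem:cont} for $\cC$
and $\eta=\eps/|B|$. Put $\delta_1=\delta_0/(2|B|)$, $C_2=2C_0+8C_1$ and
\[
 \varphi^+(\sigma)=C_2\int_B(\kappa_\sigma-\delta_1)_+-\varphi(\sigma).
\]
By \eqref{growth}, $\varphi^+\ge0$, and $\varphi^+(\sigma)=0$ if
$\kappa_\sigma\le\delta_1$ on $B$. The first term gives a semilocal functional
after integration over translations. So we need a sharp semilocal \emph{lower}
bound for $\int\varphi^+(\sigma^x)\,dx$.

\step{Step 2. Cutting $\rho$ into pieces.} Put $t=\ell^{-1/2}$ and tile $\R^3$ by
cubes $Q$ of side $\ell$. Let $m_Q$ be the mass of $\rho$ in $Q$ within distance
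$2t$ of $\partial Q$. By averaging we can place the grid so that
$\sum_Qm_Q\le CtL/\ell$, and so that the mass within distance $2R+1$ of the faces
is $o(1)L$.

Let $0\le\theta_Q\le1$ be translates of one smooth function. It is positive exactly
at the points of $Q$ with distance more than $t$ from $\partial Q$, it equals $1$
at distance at least $2t$, and $|\nabla\theta_Q|\le C/t$. Define the \emph{pieces}
$\rho_Q=\theta_Q^2(\rho+c_Q)$, where the constant $c_Q$ is fixed by
$\int\rho_Q=\int_Q\rho$. Then $m_Q\le Ct\ell^2$ and
$0\le c_Q\le2m_Q\ell^{-3}\le1$, so $\rho+c_Q\in\cC$. For $\rho'=\sum_Q\rho_Q$,
\eqref{smooth} gives
\[
 \int\kappa[\sqrt{\rho'}-\sqrt\rho\,]\le Ct^{-2}\sum_Qm_Q\le CtL .
\]
If $u$ has mean zero on $Q$, its $L^2$ norm is at most
$C\ell\|\nabla u\|_{L^2(Q)}$ on $Q$, and at most
$C\sqrt{t\ell}\,\|\nabla u\|_{L^2(Q)}$ on the boundary layer. Hence
$|\int_Q(\rho_Q-\rho)u|\le C\sqrt{t\ell m_Q}\,\|\nabla u\|_{L^2(Q)}$ for all $u$. By
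duality,
\[
 D(\rho'-\rho)\le Ct\ell\sum_Qm_Q\le Ct^2L .
\]

\step{Step 3. A finite list.} Translate the pieces of all admissible systems to one
cube $Q$. Let $X\subset Q$ be the set of points with distance at least $R+1$ from
$\partial Q$. Call a piece \emph{marked} if $\varphi^+(\rho_Q^x)>0$ for some
$x\in X$. For a marked piece, $\rho+c_Q\ge c(\ell)>0$ on all of $Q$, since its
logarithm is Lipschitz. So there are $\delta>0$ and a closed cube $Q'$, with
$\{\theta_Q=1\}\subset Q'\subset\{\theta_Q>0\}$, such that every marked piece
exceeds $4\delta$ on $Q'$ and is less than half its maximum outside $Q'$.

Call a piece \emph{light} if it is everywhere less than $\delta$. The other pieces
have mass at least $c(\ell)$, so a system has at most $C(\ell)L$ of them. Their
square roots are precompact in $H^1$. Choose a fine finite net of the marked ones
and one of the unmarked ones, and multiply the members by $1-\xi$. This gives a
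list $\varrho_1,\dots,\varrho_J$ such that every piece which is not light has an
index $i=i(Q)$ with
\[
 \|\sqrt{\rho_Q}-\sqrt{\varrho_i}\|_{H^1}\le C(\ell)\xi,\qquad
 \int\varrho_i\le(1-\xi/2)\int\rho_Q .
\]
We call $i$ marked if it comes from the net of marked pieces.

\step{Step 4. Imposing an elliptic equation.} Choose cut-offs
$\zeta_i\in C_c^\infty(\{\varrho_i>0\})$ which equal $1$ near
$\{\varrho_i\ge\delta/2\}$. Let $A$ and $G_0$ bound $|\Delta\log\varrho_i|$ and
$|\nabla\log\varrho_i|$ on $\supp\zeta_i$ for all $i$, and put $G=2G_0+3$. The
\emph{active set} of a function $\sigma$ is
$\{\sigma>\delta,\ |\nabla\sigma|<G\sigma\}$. Take a grid of mesh $a$ which
subdivides $Q'$. The \emph{holes} are the open balls of radius $a^{5/4}$ about the
centres of its cells. Their volume in $Q$ is $o(1)$.

We construct smooth $\sigma_i$, with the same support as $\varrho_i$, such that:
\begin{enumerate}
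\item[(a)] $\|\sqrt{\sigma_i}-\sqrt{\varrho_i}\|_{H^1}=o(1)$, and
$|\sigma_i-\varrho_i|+|\nabla(\sigma_i-\varrho_i)|=o(1)$ outside the holes.
\item[(b)] $\Delta\log\sigma_i=-A$ on the active set of $\sigma_i$.
\item[(c)] If $i$ is marked, $\sigma_i$ attains its maximum $t_i$ at a single point
$x_i$. The Hessian there is negative definite with distinct eigenvalues, and $t_i$
is not a critical value of any other $\sigma_j$.
\item[(d)] If $i$ is marked, one component $U_i$ of the active set contains $x_i$
and all points of $Q'$ outside the holes.
\end{enumerate}
The construction is modelled on the perforated domains of Cioranescu and
Murat~\cite{CM}. Let $m=\zeta_i(A+\Delta\log\varrho_i)\ge0$, let $q_z\le Ca^3$ be
its integral over the cell with centre $z$, and put
\[
 h=\frac1{4\pi}\,w*\Big(\sum_zq_z\delta_z-m\Big).
\]
Then $\Delta h=m$ away from the centres. On the cell of $z$, comparison of the sum
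with the integral shows that $h$ differs from $k(r)=q_z/(4\pi r)$, $r=|x-z|$, by
$O(a|\log a|)$ in $C^1$.

Call $\{r<r_z\}$, where $r_z=(q_z/8\pi G)^{1/2}\le Ca^{3/2}$, the core. Thus
$|k'(r_z)|=2G$. Fix $k_0$ with $e^{-k_0}\max\varrho_i<\delta/2$. Inside the core
replace $k$ by a smooth decreasing profile such that $k\le k_0+1$, such that
$|k'|\ge2G$ wherever $k\le k_0$, and such that the Dirichlet integral over the core
is at most $Cr_z^3$. (Keep the slope between $2G$ and $4G$ down to a tiny radius,
rise to the height $k_0$ like a tiny multiple of $1/r$, and round off.) The
modified $h$ is smooth and satisfies $-o(1)\le h\le k_0+2$. Each cell contributes
$O(a^{9/2})$ to the Dirichlet integral of the profiles, so $h\to0$ in $H^1(Q)$.
Also $h\to0$ in $C^1$ outside the holes.

Put $\sigma_i=\varrho_ie^{-\zeta_ih}$. Then (a) holds. Where $\sigma_i>\delta$ we
have $\zeta_i=1$. No point of a core is active, since there either $k>k_0$ or
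$|\nabla\log\sigma_i|\ge2G-G_0-1>G$. This gives (b). For marked $i$, the part of
$Q'$ outside the holes is connected and active. A maximum point lies in $Q'$ and
is active. If it lies in a hole, then $|k'|\le G_0+1$ there. On the radius leading
outwards we then have $|\nabla\log\sigma_i|\le2G_0+2<G$ and $\sigma_i>\delta$. This
gives (d).

These arguments have room to spare, and remain valid if we multiply $\sigma_i$ by
$\exp(\zeta_i\pi_i)$ with a very small harmonic polynomial $\pi_i$. Almost every
linear term makes the maximum unique (convex functions are almost everywhere
differentiable) and non-degenerate (Sard's theorem). A smaller traceless quadratic
term, centred at the maximum, splits the eigenvalues. By Sard's theorem again,
almost every choice of constant terms gives the rest of (c).

\step{Step 5. The trial density.} In $\rho'$ keep the light pieces. Replace each
other piece by a translate of $\sigma_{i(Q)}$. Restore the mass of its cube by
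adding a multiple of a fixed smooth bump, placed where $\theta_Q=0$. The multiple
is positive and $o(1)$, so the added bump stays below $\delta$. The result
$\sigma_*$ is a smooth density of mass $N$. By Steps 2--4 and Poincar\'e's
inequality on the cubes,
\begin{equation}\label{close}
 \int\kappa[\sqrt{\sigma_*}-\sqrt\rho\,]+D(\sigma_*-\rho)=o(1)L .
\end{equation}
By \eqref{apriori}, the last three terms of \eqref{split} change by $o(1)L$ when
$\rho$ is replaced by $\sigma_*$. By Proposition~\ref{prop:loc} and
Lemma~\ref{lem:cont}, applied to $P$, the first changes by at most
$C\eps L+o(1)L$. Hence
\begin{equation}\label{trial}
 F(\sigma_*)+\int V\sigma_*\le E+C\eps L,\qquad K(\sigma_*)\le CL,
\end{equation}
with $C$ depending only on $M$.

\step{Step 6. The penalty.} For marked $i$ choose a closed ball
$\mathcal B_i\subset U_i$ about $x_i$, of a common radius $5s_0$, on which
$\nabla^2\sigma_i$ is negative definite with distinct eigenvalues. Let
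$\mathcal J_i=O(3)\cdot j^2\sigma_i(\mathcal B_i)$. By (c), there are disjoint
invariant open neighbourhoods $\mathcal O_i$ of the $1$-jets $(t_i,0)$, consisting
of active jets, such that $j^1\sigma_j(x)\in\mathcal O_i$ only if $j=i$ and
$x\in\mathcal B_i$. Define
\[
 p=(|\nabla^2\sigma|-\Lambda)_+^4+\omega_0\,(\Delta\log\sigma+A)^2
 +\sum_i\omega_i\dist(j^2\sigma,\mathcal J_i).
\]
Here $\omega_0,\omega_i\ge0$ are continuous invariant functions of $j^1\sigma$,
positive exactly on the active jets and on $\mathcal O_i$ respectively. The
constant $\Lambda$ bounds the Hessians of all the trial densities $\sigma_*$. Thus
$p(j^2\sigma_*)=0$.

We claim that the following holds for small enough compact neighbourhoods
$\mathcal O_i'\subset\mathcal O_i$ of $(t_i,0)$.

\smallskip
\noindent$(*)$ \emph{Let $\sigma^{(n)}\in\cD_2$, with
$\int_{B(0,n)}p(j^2\sigma^{(n)})\le1/n$ and $j^1\sigma^{(n)}(0)\in\mathcal O_i'$.
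Then a subsequence converges in $C^1_{\rm loc}$ to a function $\tilde\sigma$, and
there is a Euclidean motion $\iota$ with $|\iota x_i|\le s_0$ and
$\tilde\sigma\circ\iota=\sigma_i$ on $U_i$.}
\smallskip

Indeed, the first term of $p$ bounds the sequence in $W^{2,4}_{\rm loc}$, isolated
points being removable. This gives the convergence, and
$|\nabla^2\tilde\sigma|\le\Lambda$. On the active set of $\tilde\sigma$ we have
$\Delta\log\sigma^{(n)}\to-A$ in $L^2_{\rm loc}$. So $\tilde\sigma$ is analytic
there, and by interior elliptic estimates the Hessians converge in $L^2_{\rm loc}$.
Hence $j^2\tilde\sigma\in\mathcal J_i$ wherever $j^1\tilde\sigma\in\mathcal O_i$.
This is the case on a ball about $0$ whose radius does not shrink with
$\mathcal O_i'$. On that ball $\tilde\sigma$ is uniformly concave. If
$\mathcal O_i'$ is small, it has a critical point there, within distance $s_0$ of
$0$. Its $2$-jet at this point lies in the orbit of $j^2\sigma_i(x_i)$. By
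Lemma~\ref{lem:germ}, $\tilde\sigma\circ\iota=\sigma_i$ near $x_i$ for some motion
$\iota$.

The set of points of $U_i$ near which this identity holds is open. It is also
closed in $U_i$: at a limit point the $1$-jets agree, so the point is active for
both functions, and both are analytic near it. This proves $(*)$. Since the
$1$-jets also agree on $\partial U_i$, the set $\iota U_i$ is a whole component of
the active set of $\tilde\sigma$.

\step{Step 7. The lower bound for $\varphi^+$.} For marked $i$ choose a continuous
invariant function $\chi_i\ge0$ of $1$-jets, supported in $\mathcal O_i'$, with
$\int\chi_i(j^1\sigma_i)=1$. Put
\[
 e_i=\int_X\varphi^+(\varrho_i^x)\,dx,\qquad
 e_i'=\Big(e_i-3\eps\int\varrho_i\Big)_+ ,\qquad
 \chi=\sum_ie_i'\chi_i,
\]
and let $e_i=e_i'=0$ for unmarked $i$. We show that, for some $C_3$ and all
$\sigma\in\cD_2$,
\begin{equation}\label{reward}
 \int\chi(j^1\sigma)\le\int\varphi^+(\sigma^x)\,dx+C_3\int p(j^2\sigma).
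\end{equation}
The points $z$ with $\int_{B(z,n)}p>1/n$ form a set of measure at most
$n|B(0,n)|\int p$. Their contribution is covered by the last term. Call $z$
\emph{good} if it is not such a point and $\chi(j^1\sigma(z))>0$. By $(*)$, each
good $z$ has an index $i$, with $e_i'>0$, and a motion $\iota_z$, with
$|\iota_zx_i-z|\le s_0$, such that $\sigma\circ\iota_z-\sigma_i\to0$ in $C^1(U_i)$
as $n\to\infty$, uniformly in $\sigma$ and $z$. In particular
\begin{equation}\label{collect}
 \int_{B(z,4s_0)}\chi(j^1\sigma)\le e_i'+o(1).
\end{equation}

Let $X'\subset U_i$ be $X$ with the holes removed. Write
$\hat\sigma=\sigma\circ\iota_z$. For $x\in X$ let $Y_x$ be the integral of
$(\kappa_{\hat\sigma}-\delta_1)_+$ over the holes in $x+B$. By (a) and (d),
\begin{align*}
 \int_{x+B}\kappa[\sqrt{\hat\sigma}-\sqrt{\varrho_i}\,]&\le8Y_x+o(1),\\
 \int_{x+B}(\kappa_{\hat\sigma}-\delta_1)_+&\ge
 \int_{x+B}(\kappa_{\varrho_i}-\delta_1)_++Y_x-o(1).
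\end{align*}
Since $C_2\ge8C_1$, \eqref{cont} gives
$\varphi^+(\hat\sigma^x)\ge\varphi^+(\varrho_i^x)-\eta\int_{x+B}\varrho_i-o(1)$.
Integrating over $X'$ and using \eqref{collect}, we get
\begin{equation}\label{pay}
 \int_{\iota_zX'}\varphi^+(\sigma^x)\,dx\ge e_i-2\eps\int\varrho_i
 \ge\int_{B(z,4s_0)}\chi(j^1\sigma).
\end{equation}

For large $n$, the sets $\iota_zX'$ and $\iota_{z'}X'$ are disjoint whenever $z,z'$
are good and $|z-z'|\ge4s_0$. Otherwise, passing to a limit as in $(*)$, we would
find two intersecting components $\iota U_i$ and $\iota'U_j$ of the active set of
one function $\tilde\sigma$. They would coincide. By (c), so would the maximum
points $\iota x_i$ and $\iota'x_j$, although these are at least $2s_0$ apart. Now
sum \eqref{pay} over a maximal $4s_0$-separated set of good points. Since
$\varphi^+\ge0$, this proves \eqref{reward}.

\step{Step 8. Conclusion.} Let
\[
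 f=C_2|B|(\kappa-\delta_1)_+-\chi+C_3p+\eps\kappa ,
\]
and in the orbital-free scheme add $|\nabla\sqrt\sigma|^2$. This defines a
semilocal functional $\cS$ of order two. By \eqref{reward} and \eqref{loc},
$F_\cS\ge F$. For the trial density, \eqref{loc} and $p(j^2\sigma_*)=0$ give
\[
 F_\cS(\sigma_*)-F(\sigma_*)\le2\eps K(\sigma_*)
 +\int\varphi^+(\sigma_*^x)\,dx-\sum_Qe'_{i(Q)} ,
\]
where the sum runs over the pieces which are not light. The points $x$ within
distance $R+1$ of the faces contribute $o(1)L$ to the integral, by \eqref{growth},
\eqref{close} and the choice of the grid. The remaining points of a cube
contribute nothing if its piece is light. Otherwise they contribute
$e_{i(Q)}+o(1)$, by the continuity of $\varphi^+$. Finally
$\sum_Q(e_{i(Q)}-e'_{i(Q)})\le3\eps N$. With \eqref{trial} we obtain
$E_\cS\le E+C\eps L$, which proves Theorem~\ref{thm:two}.\qed

\section{The proof of Theorem~\ref{thm:one}}

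A functional of order one does not change under the two-point rearrangement known
as polarization (see Brock and Solynin~\cite{BS}). We use this to move charge from
one hydrogen atom to another at a cost which is quadratic in the charge. The true
cost is linear; this is the derivative discontinuity of~\cite{PPLB}.

\begin{remark}
The contrast between Theorems~\ref{thm:two} and~\ref{thm:one} has an analogue in
homogenization. Camar-Eddine and Seppecher showed that limits of scalar diffusion
energies are Dirichlet forms~\cite{CS1}, while limits of elastic energies obey no
such restriction~\cite{CS2}.
\end{remark}

Suppose that the theorem is false. Then there are functionals $\cS_n$ of order one
with $|E_{\cS_n}-E|\le1/n$ for all the systems in question. For $\cS_n$, place the
protons at $(\pm n,0,0)$. Let $V_0$ be their potential, and write $E(v)$ for the
exact energy. Now $o(1)$ refers to $n\to\infty$. Densities of mass $2$ satisfy
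$T_s=T_W$, so it suffices to treat the orbital-free scheme.

Let $e=-1/4$ be the energy of the hydrogen atom. Let $\phi_\pm>0$ be its normalized
ground states at the two protons, and put $\rho_0=(\phi_++\phi_-)^2$. The infimum
of the spectrum for two electrons and one proton, without symmetry restriction, is
strictly larger than $2e$. Grouping electrons in pairs, we find
$\gamma_0\in(0,1/3)$ such that $m$ electrons and one proton have energy at least
$me+\gamma_0(m-1)_+$.

Let $\chi_+^2+\chi_-^2=1$, with $\chi_\pm=1$ where $\pm x_1\ge n/2$ and
$|\nabla\chi_\pm|\le C/n$. Let $\Gamma$ have mean particle number $2$, density
$\rho$, and energy $\mathcal E$ in the potential $V_0$. Localize with $\chi_\pm$
and drop the repulsion between the two parts. The bound above gives
\begin{equation}\label{kink}
 \mathcal E\ge2e+\gamma_0\Big|\int\chi_+^2\rho-1\Big|-o(1).
\end{equation}
Proposition~\ref{prop:known}(i) and the spectral gap of hydrogen give
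\[
 \mathcal E\ge2e+c\sum_\pm\dist_{H^1}(\chi_\pm\sqrt\rho,\R\phi_\pm)^2-o(1).
\]
So $\mathcal E\le2e+s$, with $s$ small, implies
$\|\sqrt\rho-\sqrt{\rho_0}\|_{H^1}\le C\sqrt s+o(1)$.

Let $\|u\|_\infty\le1$ or $\|u\|_2\le1$. A trial state with one electron on each
proton gives $E(su)\le2e+Cs+o(1)$. Applying the previous paragraph to almost
minimizers for $E(su)$, we get
\[
 E(su)\ge2e+s\int u\rho_0-Cs^{3/2}-o(1),
\]
uniformly in $u$. Choose $\sigma=\sigma_n$ of mass $2$ with
$F_{\cS_n}(\sigma)+\int V_0\sigma\le2e+o(1)$. Using it as a trial density, we find
$E(su)\le2e+s\int u\sigma+o(1)$. Let $n\to\infty$ and then $s\to0$. It follows that
$\sigma-\rho_0\to0$ in $L^1\cap L^2$.

Fix a small $t>0$, and let $\iota$ be the reflection in the plane $x_1=t$. Put
\[
 \sigma^*=\max\{\sigma,\sigma\circ\iota\}\ \text{ for }x_1>t,\qquad
 \sigma^*=\min\{\sigma,\sigma\circ\iota\}\ \text{ for }x_1\le t .
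\]
Then $\sigma^*\in\cD_1$ has mass $2$. Also $\cS_n(\sigma^*)=\cS_n(\sigma)$, because
the integrand depends only on $\sigma$ and $|\nabla\sigma|$.

Let $\alpha$ be the hydrogen density centred at $0$, let $\beta$ be its translate
by $y=(2t,0,0)$, and put $\vartheta=(\beta-\alpha)_+$. Then
$|\beta-\alpha|\le Ct\alpha$ and $\int\vartheta\ge ct$. Up to $o(1)$ in
$L^1\cap L^2$, the right half of $\sigma^*$ is a translate of $\alpha+\vartheta$,
with the proton at $0$. The left half is a mirror image of $\beta-\vartheta$, with
the proton at $y$. Hence the passage from $\sigma$ to $\sigma^*$ changes
$D(\sigma)+\int V_0\sigma$ by
\[
 2D(\vartheta)+\int\vartheta\,\big((\alpha-\beta)*w\big)
 -\int\vartheta\,\big(w-w(\cdot-y)\big)+o(1)=O(t^2)+o(1).
\]
Now take $v=-\gamma_0\chi_+^2$. The trial density $\sigma^*$ gives
\[
 E_{\cS_n}(v)\le2e-\gamma_0-c\gamma_0t+Ct^2+o(1),
\]
whereas $E(v)\ge2e-\gamma_0-o(1)$ by \eqref{kink}. For small fixed $t$ this is a
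contradiction, and Theorem~\ref{thm:one} follows.\qed

\section{The proof of Theorem~\ref{thm:k}}

Let $\cC$ be the set of pairs $(\rho,\Sigma)$ which satisfy \eqref{an} and
\eqref{ui}, where $\rho\ge0$, $\sqrt\rho\in H^1_{\rm loc}$, and $\Sigma$ is a
$1/M$-separated set, possibly empty or infinite. We often omit $\Sigma$. The set
$\cC$ is invariant under Euclidean motions. It contains $0$ and, by
Proposition~\ref{prop:an}, all the ground state densities of the theorem. Each
$\rho\in\cC$ is analytic on the connected set $\R^3\setminus\Sigma$, so it is
either zero or positive almost everywhere.

Every sequence in $\cC$ has a subsequence for which the sets $\Sigma$ converge
locally and the densities converge smoothly off the limit set. The square roots
then converge in $H^1_{\rm loc}$. To see this, recall that a non-negative function
satisfies
\begin{equation}\label{glaeser}
 |\nabla\sqrt\rho(x)|^2\le C\sup_{B(x,r)}\big(|\nabla^2\rho|+r^{-2}\rho\big).
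\end{equation}
This gives convergence off the limit set, directly if the limit is zero and by
dominated convergence otherwise. Near the limit set use \eqref{ui}. Thus $\cC$ is
compact.

Fix $\eps$, take $\varphi$ and $B$ from Proposition~\ref{prop:loc}, and put
$\eta=\eps/|B|$.

\begin{lemma}\label{lem:meas}
There is $C_1$ with the following property. For every $\Lambda>0$ there is $s>0$
such that
\begin{equation}\label{meas}
 \varphi(\sigma)\le\varphi(\rho)+\eta\int_B\sigma
 +C_1\int_B(\kappa_\sigma-\Lambda)_+
\end{equation}
whenever $\rho\in\cC$ and $|\sigma-\rho|+|\nabla\sigma-\nabla\rho|\le s$ on $B$
outside a set of measure $s$.
\end{lemma}

\begin{proof}
Let $C_1$ be at least $2C_0+1$, and at least eight times the constant of
Lemma~\ref{lem:cont} for $\eta/2$. Suppose that \eqref{meas} fails for
$\sigma_n,\rho_n$ with $s\to0$. We may assume that $\rho_n\to\rho$ in $\cC$. By
\eqref{growth}, $\int_B\kappa_{\sigma_n}$ is bounded, so $\sigma_n\to\rho$ in
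$L^1(B)$. If $\rho=0$, then $\varphi(\sigma_n)=\varphi(\rho_n)=0$ for large $n$,
and \eqref{meas} holds. Otherwise $\rho>0$ almost everywhere, and
$\kappa[\sqrt{\sigma_n}-\sqrt{\rho_n}\,]\to0$ in measure. This function is at most
$8(\kappa_{\sigma_n}-\Lambda)_++8\Lambda+8\kappa_{\rho_n}$. By Vitali's theorem its
integral is at most $8\int_B(\kappa_{\sigma_n}-\Lambda)_++o(1)$. Now \eqref{cont}
gives \eqref{meas} for large $n$.
\end{proof}

Next we need a penalty which enforces analytic bounds along segments but costs
little at the cusps of the exact density. Let $A\ge1$ and $k>n$. Define the
following functions of $j^{k+1}\sigma$:
\begin{gather*}
 b_m=\Big(\frac{|\nabla^m\sigma|}{m!}\Big)^{1/(m+1)},\qquad b=\max_{m\le k}b_m,
 \qquad q=\Big(\frac{b_k}{A\lambda_k}\Big)^{2k+2},\\
 p=(2b-A)_++\chi(q)|\nabla q| .
\end{gather*}
Here $\lambda_m=\max\{1,\frac{m+1}{n+1}\}$, and $0\le\chi\le1$ is continuous, equal
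to $1$ on $[1,2]$ and supported in $[1/2,3]$. Note that $q$ is a constant multiple
of $|\nabla^k\sigma|^2$.

\begin{lemma}\label{lem:pen}
\textup{(i)} Let $\sigma\in\cD_{k+1}$ and $b(z)\le A$. On almost every ray from $z$
we have $b_m\le4A$ for all $m\le n$, as long as the integral of $p$ along the ray
is less than $1/8$.

\textup{(ii)} Let $A>2C_*$. For every ground state density $\rho$ as in
Theorem~\ref{thm:k} and all $k\ge k(n)$,
\[
 \int p(j^{k+1}\rho)\le L\Big(\frac C{A^2}+C_n\frac{\log k}k\Big).
\]
\end{lemma}

\begin{proof}
(i) The argument is in the spirit of Bang~\cite{Ba}. We have $q(z)\le1$, and a
passage from $q=1$ to $q=2$ costs at least $1$. So $q<2$ and $b_k/\lambda_k<2A$ on
the segment. Let $a=\max_{m\le k}b_m/\lambda_m$. Where $a>2A$, the maximum is
attained only for $m<k$. For such an $m$ we have
$b_{m+1}\le\frac{m+2}{m+1}b_m$, and therefore
\[
 |\nabla\log b_m|\le\frac{b_{m+1}^{m+2}}{b_m^{m+1}}\le4b_m\le4p .
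\]
Thus $\log a$ exceeds $\log2A$ by at most $1/2<\log2$.

(ii) By \eqref{an}, $b\le C_*/d_\Sigma$. So the first term of $p$ has integral at
most $CL/A^2$. The second vanishes unless $d_\Sigma\le1/\lambda_k\le C_n/k$. Cover
this region by Whitney cubes, a cube at distance $d$ from $\Sigma$ having side
$cd$. By \eqref{an}, $q$ extends holomorphically to a complex neighbourhood of the
cube which is ten times as large, and $|q|\le(C/d)^{2k+2}$ there. Consider a
segment across the cube, parallel to an axis, with midpoint $x_0$. By Jensen's
formula, the number of solutions of $q=t$ on it is at most
$C\log\big((C/d)^{2k+2}/|q(x_0)-t|\big)$. Integration over $t\in[1/2,3]$ and over
the segments shows that the cube contributes at most $Ckd^2\log(C/d)$. Now sum over
the dyadic values $d\le C_n/k$ and over the nuclei.
\end{proof}

We now choose the constants, in the order in which they appear. By \eqref{ui} and
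\eqref{glaeser}, we can fix $\Lambda$ such that
\begin{equation}\label{tail}
 C_1|B|\int(\kappa_\rho-\Lambda)_+\le\eps L
\end{equation}
for all ground state densities. Let $s$ be given by Lemma~\ref{lem:meas}. Choose
$C_2\ge C_0\Lambda|B|$ with $|\varphi|\le C_2$ on $\cC$. Then, for all $\sigma$,
\begin{equation}\label{crude}
 \varphi(\sigma)\le C_2+C_1\int_B(\kappa_\sigma-\Lambda)_+ .
\end{equation}
Put $s'=\min\{1,s/(8R^3)\}$ and $C_3=2C_2(1+4\pi R)/s'$. Choose $r<1$ with
$2C_2|B(0,r)|\le\eps$. Choose $A$ so large that the first term in
Lemma~\ref{lem:pen}(ii) is at most $\eps L/C_3$. Define on $n$-jets
\[
 g_n(\mathbf j)=\min\Big\{C_2,\ \inf_{\rho\in\cC,\ d_\Sigma(0)\ge r}
 \big(\varphi(\rho)+n\,|\mathbf j-j^n\rho(0)|\big)\Big\}.
\]
This function is Lipschitz and invariant, with $|g_n|\le C_2$ and $g_n(0)\le0$.

We claim that for large $n$, every $k>n$, every $\sigma\in\cD_{k+1}$ and almost
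every $z$,
\begin{multline}\label{point}
 \varphi(\sigma^z)\le g_n(j^n\sigma(z))+\eta\int_{z+B}\sigma
 +C_1\int_{z+B}(\kappa_\sigma-\Lambda)_+\\
 +\frac{2C_2}{s'}\Big(p(z)+\int_{z+B}\frac{p(x)}{|x-z|^2}\,dx\Big).
\end{multline}
Take $z=0$. By \eqref{crude} we may assume that the last bracket is less than $s'$.
For the same reason we need only consider those $\rho$ in the infimum for which
$|j^n\sigma(0)-j^n\rho(0)|\le2C_2/n$. It suffices to prove \eqref{meas} for them.

Since $p(0)<1$, we have $b(0)\le A$. The radii of $B$ on which $\int p\ge1/8$ have
solid angle at most $8s'$, so they fill a volume less than $s/2$. Since
$d_\Sigma(0)\ge r$, there is $r'>0$, depending only on $M,R,r,s$, such that the
radii passing within distance $r'$ of $\Sigma$ also fill a volume less than $s/2$.
On almost every other radius, Lemma~\ref{lem:pen}(i) and \eqref{an} give
\[
 |\nabla^m(\sigma-\rho)|\le m!\,(4A+C_*/r')^{m+1}\qquad(m\le n).
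\]
At the origin, the $n$-jet of $\sigma-\rho$ is $O(1/n)$. It follows that
$|\sigma-\rho|+|\nabla(\sigma-\rho)|\le s$ on the whole radius if $n$ is large.
Otherwise the Arzel\`a--Ascoli theorem would produce a non-zero analytic function
on $[0,R]$ with vanishing Taylor series at $0$. So Lemma~\ref{lem:meas} applies,
and \eqref{point} is proved.

Fix such an $n$. By Lemma~\ref{lem:pen}(ii) we can then fix $k$ with
$C_3\int p(j^{k+1}\rho)\le2\eps L$ for all ground state densities. With one more
large constant $C_4$, let
\[
 f=\max\{g_n,-C_4\sigma\}+C_1|B|(\kappa-\Lambda)_++C_3p+\eps\sigma+\eps\kappa ,
\]
and in the orbital-free scheme add $|\nabla\sqrt\sigma|^2$. This defines a
semilocal functional $\cS$ of order $k+1$. Almost everywhere on $\{\sigma=0\}$ the
jet of $\sigma$ vanishes, so $p=0$ and $g_n\le0$ there. Integrating \eqref{point}
over $z$ and using \eqref{loc}, we obtain $F_\cS\ge F$.

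Now let $\rho$ be a ground state density. By definition,
$g_n(j^n\rho(z))\le\varphi(\rho^z)$ when $d_\Sigma(z)\ge r$. Elsewhere the
difference is at most $2C_2$. Hence
\[
 \int\max\{g_n(j^n\rho),-C_4\rho\}\le\int\varphi(\rho^z)\,dz+\eps L+C_2|\Omega|,
\]
where $\Omega=\{z\mid\varphi(\rho^z)\ne0,\ \rho(z)<C_2/C_4\}$. By \eqref{growth},
$\Omega$ is covered by at most $CN/\delta_0$ translates of $B$, each of which
carries mass at least $\delta_0$. On each of them the measure of
$\{\rho<C_2/C_4\}$ tends to zero uniformly as $C_4\to\infty$, because $\cC$ is
compact and its non-zero members are positive almost everywhere. So we can fix
$C_4$ with $C_2|\Omega|\le\eps L$. Together with \eqref{tail}, \eqref{loc} and
\eqref{apriori} this gives
\[
 F_\cS(\rho)\le F(\rho)+5\eps L+3\eps K(\rho)\le F(\rho)+C\eps L,
\]
where $C$ depends only on $M$. Since $\eps$ was arbitrary, Theorem~\ref{thm:k} is
proved.\qed

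\end{document}
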